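\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ceq}{\mathrm{ceq}}
\newcommand{\feq}{\mathrm{feq}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pr}{\mathrm{pr}}
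\newcommand{\gb}{\mathfrak b}
\newcommand{\bne}{\mathfrak b^{\ne}}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gC}{\mathfrak C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cP}{\mathscr P}
\newcommand{\eps}{\varepsilon}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{Universality; non-existence for all non-simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that the theory $T_{\ceq}$ has no universal model in a regular
$\lambda<\gb_\theta$, assuming a strong form of club guessing. We obtain
non-existence for every complete non-simple theory when
$\theta^+<\lambda<\gb_\theta$, from a guessing principle which follows from
non-reflection. In particular, if $L$ has no Mahlo cardinal, these
inequalities suffice. For non-simple theories without $\TP_2$, the inequalities
$\theta^+<\lambda<2^\theta$ suffice in ZFC.
\end{abstract}

\maketitle
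\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction, pg.\pageref{s0}

\noindent \S1 \quad On theories with $\TP_2$, pg.\pageref{s1}

\noindent \S2 \quad On non-simple theories without $\TP_2$, pg.\pageref{s2}

\noindent \S3 \quad On guessing functions and non-reflection, pg.\pageref{s3}

\section{Introduction}\label{s0}

For a survey of universal models when GCH fails see \cite{Dj05}. Club guessing
rules out universal models in a regular $\lambda$ with
$\theta^+<\lambda<2^\theta$ for linear orders \cite{KS409}, and more generally
for theories with $\SOP_4$ \cite{Sh500}. Less is known about the other
non-simple theories. For $T_{\feq}$ and for triangle free graphs there are
consistency results giving small universal families \cite{Sh457}, \cite{DS614}.
For $T_{\feq}$, and for theories with the oak property, there are non-existence
results close to a failure of SCH \cite{Sh457}, \cite{DS710}; triangle free
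graphs do not have that property.

Our starting point is Shelah's theorem \cite[2.7(1)]{Sh1164} on $T_{\ceq}$, the
model completion of the theory of an equivalence relation with a family of
choice functions $F(-,d)$. It says that if $\theta<\lambda<\gb_\theta$, with
$\theta,\lambda$ regular, and $\mathrm{AGC}_D(\lambda,\theta)=\lambda$ for
$D=[\theta]^\theta$, then $\univ_{T_{\ceq}}(\lambda)\ge\gb_\theta$. Versions for
all theories with $\TP_2$, and for all non-simple theories, are conjectured in
\cite[2.9]{Sh1164}. We prove the following; see \ref{z3} for the definitions.

\begin{theorem}\label{main}
Let $\theta<\lambda$ be regular and let $T$ be a complete first order theory
with $|T|\le\lambda$.

\noindent 1) If $T$ has $\TP_2$, $\lambda<\bne_\theta$, and both
$\CG(\lambda,\theta)$ and $\EG(\lambda,\theta)$ hold, then
$\univ_T(\lambda)\ge\bne_\theta$.

\noindent 2) If $T$ is not simple, does not have $\TP_2$, and
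$\theta^+<\lambda<2^\theta$, then $\univ_T(\lambda)\ge 2^\theta$.

\noindent 3) If $T$ is not simple, $\theta^+<\lambda<\bne_\theta$ and
$\EG(\lambda,\theta)$ holds, then $\univ_T(\lambda)\ge\bne_\theta$.

\noindent 4) If $\theta^+<\lambda$ then $\EG(\lambda,\theta)$ holds in each of
the following cases:
\begin{enumerate}
\item[(a)] $\square_{\theta^+}$ holds and $\lambda<\kappa^{+\kappa}$, where
$\kappa=\theta^{++}$,
\item[(b)] there is no Mahlo cardinal in $L$,
\item[(c)] $\lambda<\theta^{+\omega}$ and $\gb_\kappa\le\lambda$ for some regular
$\kappa\in(\theta,\lambda)$.
\end{enumerate}
\end{theorem}

This goes beyond \cite{Sh1164} in three ways. First, one theory is replaced by
all non-simple theories. Second, the special guessing hypothesis can be dropped
for $\lambda>\theta^+$, unless $L$ has a Mahlo cardinal. This gives new cases
even for $T_{\ceq}$, as Martin's axiom refutes that hypothesis for
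$\theta=\aleph_0$. Third, $\gb_\theta$ is replaced by
$\bne_\theta\ge\gb_\theta$, which for $\theta=\aleph_0$ is
$\mathrm{non}(\mathcal M)$, the least size of a non-meagre set. For example, if
$\square_{\aleph_1}$ holds and $\mathrm{non}(\mathcal M)>\aleph_2$, there is no
universal triangle free graph of cardinality $\aleph_2$. Shelah's theorem is
itself recovered, see \ref{c6}. We do not know whether $\EG(\lambda,\theta)$ can
be omitted from part (3) in ZFC.

Several ideas come from earlier work. Invariants along a club guessing sequence
are due to Kojman and Shelah \cite{KS409}. The first level at which a formula
has a solution is used as an invariant in \cite{Sh457}, \cite{DS710}, and played
against $\gb_\theta$ in \cite{Sh1164}. Guessing part of an embedding and then
diagonalizing is familiar from universal graphs and functions on $\omega_1$
\cite{LMSW}, \cite{SS21}. The half-graph pattern in \ref{a1} is the one
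associated with $\SOP_3$ in \cite{Sh500}; compare also the recent proof of
$\SOP_2=\SOP_3$ \cite{Ch26}, which we do not use. The new steps are Claim
\ref{a2}, which finds in any $\TP_2$ theory a substitute for the function $F$ of
$T_{\ceq}$, the invariant of \S2, and Theorem \ref{c3}.

\subsection{Preliminaries}

\begin{notation}\label{z1}
1) $T$ is complete and $\gC$ is its monster model. Embeddings are elementary.
The letters $x,y,u$ denote finite tuples of variables.

\noindent 2) $\univ_T(\lambda)$ is the least size of a family of models of $T$
of cardinality $\lambda$ such that each model of $T$ of cardinality $\lambda$
embeds into one of them.

\noindent 3) When $\varphi(x,y)$ is fixed, $b\perp b'$ abbreviates
$\neg\exists x[\varphi(x,b)\wedge\varphi(x,b')]$.

\noindent 4) $\varphi$ has $\TP_2$ if there are $b_{i,j}$ $(i,j<\omega)$ with
$b_{i,j}\perp b_{i,j'}$ for $j\ne j'$, such that
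$\{\varphi(x,b_{i,\eta(i)}):i<\omega\}$ is consistent for every
$\eta\in{}^\omega\omega$.

\noindent 5) $\varphi$ has $\SOP_2$ if there are $e_s$ $(s\in{}^{\omega>}2)$ with
$e_s\perp e_{s'}$ for incomparable $s,s'$, such that the formulas
$\varphi(x,e_s)$ along any branch are consistent.
\end{notation}

\begin{definition}\label{z3}
Let $\theta<\lambda$ be regular.

\noindent 1) $\gb_\theta$ is the least size of a subset of ${}^\theta\theta$
which is unbounded under eventual domination. $\bne_\theta$ is the least size of
a set $G\subseteq{}^\theta\theta$ such that each $g\in{}^\theta\theta$ agrees with
some member of $G$ on an unbounded set. Clearly
$\gb_\theta\le\bne_\theta\le2^\theta$, and
$\bne_{\aleph_0}=\mathrm{non}(\mathcal M)$ by \cite{Ba87}.

\noindent 2) $\CG(\lambda,\theta)$ (club guessing) says that there are sets
$C_\xi\subseteq\lambda$ $(\xi<\lambda)$ of order type $\theta$ such that every
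club of $\lambda$ includes one of them.

\noindent 3) $\SG(\lambda,\theta)$ (slalom guessing) says that there is a family
$\cF$ of at most $\lambda$ sets $Y\subseteq\lambda\times\lambda$ such that:
\begin{enumerate}
\item[(a)] each $Y\in\cF$ has size $\theta$, and its sections
$\{a:(i,a)\in Y\}$ have size $<\theta$,
\item[(b)] for every function $h:\lambda\to\lambda$ there is $Y\in\cF$ with
$|h\cap Y|=\theta$.
\end{enumerate}

\noindent 4) $\EG(\lambda,\theta)$ (exact guessing) says the same with every
member of $\cF$ a partial function.
\end{definition}

We quote two theorems of Shelah.

\begin{fact}\label{z4}
1) {\rm(\cite[III.7.11]{Shc}, see also \cite{KKS})} If $T$ is not simple, then
some formula has $\TP_2$ or some formula has $\SOP_2$.

\noindent 2) {\rm(\cite[\S1]{Sh420})} If $\theta,\lambda$ are regular and
$\theta^+<\lambda$, there is $\langle C_\delta:\delta\in S\rangle$, with
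$S\subseteq\lambda$, such that:
\begin{enumerate}
\item[(a)] $C_\delta$ is a club of $\delta$ of order type $\theta$,
\item[(b)] every club of $\lambda$ includes some $C_\delta$,
\item[(c)] for each $\alpha<\lambda$ the set
$\cP_\alpha=\{C_\delta\cap\alpha:\alpha$ is a non-accumulation point of
$C_\delta\}$ has size $<\lambda$.
\end{enumerate}
In particular $\CG(\lambda,\theta)$ holds.
\end{fact}

\begin{convention}\label{z5}
Let $\lambda$ be regular and uncountable. To \emph{filter} a finite list of
objects is to choose a large $\Upsilon$ and an increasing continuous chain
$\langle\gB_\alpha:\alpha<\lambda\rangle$ of elementary submodels of
$(\mathscr H(\Upsilon),\in)$ of size $<\lambda$, with $\alpha\subseteq\gB_\alpha$
and with $\lambda$ and the listed objects in $\gB_0$. Then
$E=\{\gamma<\lambda:\gB_\gamma\cap\lambda=\gamma\}$ is a club, and for
$\gamma\in E$:
\begin{enumerate}
\item[(a)] a member of $\gB_\gamma$ of size $<\lambda$ is a subset of
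$\gB_\gamma$,
\item[(b)] if $Z\in\gB_\gamma$, $Z\subseteq\lambda$ and $\gamma\in Z$, then $Z$ is
unbounded in $\lambda$.
\end{enumerate}
A finite tuple of ordinals is \emph{below} $\gamma$ if all its entries are
$<\gamma$.
\end{convention}

\section{On theories with $\TP_2$}\label{s1}

In $T_{\ceq}$ the term $F(a,d)$ names the element which $d$ selects from the
class of $a$. In a general $\TP_2$ theory nothing names it, and a larger model
may contain many false candidates. We shall find a formula for which a false
candidate cannot appear earlier than the true one.

\begin{definition}\label{a1}
Fix $\varphi(x,y)$ and ordinals $n\le L$.

\noindent 1) An \emph{$(n,L)$-row} consists of tuples $b_j$ $(j<L)$ and $c_t$
$(t<n)$ such that $b_j\perp b_{j'}$ for $j\ne j'$, and $c_t\perp b_j$ for
$j\le t<n$.

\noindent 2) The \emph{$j$-th choice} of this row is
$\{\varphi(x,b_j)\}\cup\{\varphi(x,c_t):t<\min(j,n)\}$.

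\noindent 3) A family of rows is \emph{independent} if, whenever one choice is
taken from each row, the union of these choices is consistent.
\end{definition}

Independence is preserved when we omit rows, shorten them, or decrease $n$.

\begin{claim}\label{a2}
Assume $T$ has $\TP_2$ and $\lambda$ is infinite. There are a formula
$\psi(y,u,x)$, a number $k<\omega$, and tuples $b_{i,j}$, $a_{i,\beta}$, $d_\eta$
in $\gC$ (for $i,j,\beta<\lambda$ and $\eta\in{}^\lambda\lambda$) such that:
\begin{enumerate}
\item[(a)] if $\eta(i)<\beta$ then
$\gC\models\psi(b_{i,\eta(i)},a_{i,\beta},d_\eta)$,
\item[(b)] if
$\eta_0(i)<\beta_0<\eta_1(i)<\beta_1<\dots<\eta_{k-1}(i)<\beta_{k-1}$, then
$\{\psi(y,a_{i,\beta_m},d_{\eta_m}):m<k\}$ is inconsistent.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\varphi(x,y)$ have $\TP_2$. For $n<\omega$ let $R(n)$ say that for all finite
$s$ and $L\ge n$ there are $s$ independent $(n,L)$-rows. So $R(0)$ holds.

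\medskip
\noindent\underline{Case 1}: $R(n)$ holds for every $n$.

By compactness there are $\lambda$ independent $(\lambda,\lambda)$-rows
$\langle b_{i,j},c_{i,t}:j,t<\lambda\rangle$, $i<\lambda$. Indeed, finitely many of
the requirements mention only indices $j,t$ from a finite set, of size $n$ say,
and after collapsing this set they are satisfied by $(n,n)$-rows.

Let $d_\eta$ realize the $\eta(i)$-th choice of row $i$ for every $i$. Put
$a_{i,\beta}=c_{i,\beta}$, $k=2$ and
\[
\psi(y,u,x)=\varphi(x,y)\wedge y\perp u .
\]
Clause (a) is immediate. For (b), a common solution $z$ would satisfy
$z\perp c_{i,\beta_0}$ and $\varphi(d_{\eta_1},z)$. But
$\varphi(d_{\eta_1},c_{i,\beta_0})$ holds since $\beta_0<\eta_1(i)$, a
contradiction.

\medskip
\noindent\underline{Case 2}: for some $n$, $R(n)$ holds and $R(n+1)$ fails.

For finite $r,s$ and finite $L>n$, let $P(r,s,L)$ say that there is an
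independent family consisting of $r$ many $(n+1,L)$-rows and $s$ many
$(n,L)$-rows. Then $P(0,s,L)$ always holds, while $P(r,0,L)$ fails for some
$r,L$. Hence:
\begin{enumerate}
\item[$(*)_1$] there is a largest $r$ such that $P(r,s,L)$ holds for all $s,L$;
we fix it, and fix $s,L$ for which $P(r+1,s,L)$ fails.
\end{enumerate}
By the choice of $r$ and compactness, as in Case 1:
\begin{enumerate}
\item[$(*)_2$] there is an independent family consisting of
\begin{itemize}
\item $r$ many $(n+1,L)$-rows and $s$ many $(n,L)$-rows, called the \emph{fixed}
rows,
\item $(n,\lambda)$-rows $\langle b^*_{i,j},c_{i,t}:j<\lambda,t<n\rangle$ for
$i<\lambda$.
\end{itemize}
\end{enumerate}
Let $\Pi$ be the finite non-empty set of all ways of taking one choice from each
fixed row. For $\eta\in{}^\lambda\lambda$ and $\pi\in\Pi$, let $d_{\eta,\pi}$
realize the choices in $\pi$ and, for every $i$, the $(n+\eta(i))$-th choice of
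row $i$. Put $k=L$ and
\[
d_\eta=\langle d_{\eta,\pi}:\pi\in\Pi\rangle,\qquad
b_{i,j}=b^*_{i,n+j},\qquad
a_{i,\beta}=\langle b^*_{i,0},\dots,b^*_{i,n-1},b^*_{i,n+\beta}\rangle,
\]
\[
\psi\bigl(y,\langle u_t:t\le n\rangle,\langle x_\pi:\pi\in\Pi\rangle\bigr)
=\bigwedge_{\pi\in\Pi}\varphi(x_\pi,y)\wedge\bigwedge_{t\le n}y\perp u_t .
\]
Again (a) is immediate. Suppose that $z$ is a common solution in (b). Define a
new row by
\[
b'_j=b^*_{i,j}\ \ (j<n),\qquad b'_n=b^*_{i,n+\beta_0},\qquad
b'_{n+m}=b^*_{i,n+\eta_m(i)}\ \ (1\le m<L-n),
\]
and $c'_t=c_{i,t}$ for $t<n$, $c'_n=z$.
\begin{enumerate}
\item[$(*)_3$] This is an $(n+1,L)$-row.
\end{enumerate}
[Why? The $b'_j$ are entries of row $i$ with distinct indices. The requirements
on $c'_t$ for $t<n$ are inherited from row $i$. Finally $z\perp b'_j$ for
$j\le n$, because $\psi(z,a_{i,\beta_0},d_{\eta_0})$ holds.]
\begin{enumerate}
\item[$(*)_4$] The new row together with the fixed rows is independent.
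\end{enumerate}
[Why? Let $\pi\in\Pi$. For $j\le n$ the $j$-th choice of the new row is a choice
of row $i$, so it is consistent with $\pi$ by $(*)_2$. For $m\ge1$ the $(n+m)$-th
choice is the $(n+\eta_m(i))$-th choice of row $i$ together with $\varphi(x,z)$.
The tuple $d_{\eta_m,\pi}$ realizes both this and $\pi$.]

So $P(r+1,s,L)$ holds, contradicting $(*)_1$.
\end{proof}

\begin{theorem}\label{a3}
Let $\theta<\lambda$ be regular and assume $\CG(\lambda,\theta)$.

\noindent 1) If $T$ has $\TP_2$, $|T|\le\lambda<\bne_\theta$ and
$\EG(\lambda,\theta)$ holds, then $\univ_T(\lambda)\ge\bne_\theta$.

\noindent 2) If $\lambda<\gb_\theta$ and $\SG(\lambda,\theta)$ holds, then
$\univ_{T_{\ceq}}(\lambda)\ge\gb_\theta$.
\end{theorem}

\begin{proof}
1) Let $\chi<\bne_\theta$ and let $M_\zeta$ $(\zeta<\chi)$ be models of $T$ with
universe $\lambda$. We construct a model which embeds into none of them. Fix the
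objects given by \ref{a2}, and:
\begin{enumerate}
\item[$(*)_1$] let $\langle C_\xi:\xi<\lambda\rangle$ witness
$\CG(\lambda,\theta)$, let $\langle\gamma_{\xi,j}:j<\theta\rangle$ enumerate
$C_\xi$ increasingly, and let $\delta_\xi=\sup C_\xi$,
\item[$(*)_2$] let $W$ be the set of pairs $(\xi,a)$, where $\xi<\lambda$ and $a$
is a tuple from $\lambda$ of the length of $u$. As $|W|=\lambda$, we may take a
witness $\cF$ to $\EG(\lambda,\theta)$ for functions from $\lambda$ to $W$. For
$p\in\cF$ list its domain as $\langle i_{p,\eps}:\eps<\theta\rangle$ without
repetition,
\item[$(*)_3$] for $\zeta<\chi$, $(\xi,a)\in W$ and a tuple $d$ from $\lambda$, let
$U_\zeta((\xi,a),d)$ be the least $j<\theta$ such that $\psi(y,a,d)$ has a
solution in $M_\zeta$ below $\gamma_{\xi,j+1}$, and $0$ if there is no such $j$.
\end{enumerate}
There are at most $\lambda+\chi<\bne_\theta$ triples $(\zeta,p,d)$. Hence:
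\begin{enumerate}
\item[$(*)_4$] there is $g\in{}^\theta\theta$ such that for all $\zeta,p,d$ we have
$g(\eps)\ne U_\zeta(p(i_{p,\eps}),d)$ for all large enough $\eps<\theta$.
\end{enumerate}
For $p\in\cF$ define $\eta_p\in{}^\lambda\lambda$ by
\[
\eta_p(i_{p,\eps})=\gamma_{\xi,g(\eps)},\quad\text{where $\xi$ is the first
coordinate of }p(i_{p,\eps}),
\]
and $\eta_p(i)=0$ outside the domain of $p$. Let $N\prec\gC$ have cardinality
$\lambda$ and contain all $b_{i,j}$, all $a_{i,\beta}$, and $d_{\eta_p}$ for
$p\in\cF$.

Suppose $f$ embeds $N$ into $M=M_\zeta$. Filter $M,N,f,\psi,\cF$, the map
$p\mapsto\eta_p$ and the three indexed families just put into $N$, and let $E$ be
the resulting club. For each $i<\lambda$ choose $\xi(i)$ with
$C_{\xi(i)}\subseteq E\setminus(i+1)$, and put
\[
h(i)=\bigl(\xi(i),f(a_{i,\delta_{\xi(i)}})\bigr)\in W .
\]
Choose $p\in\cF$ with $|h\cap p|=\theta$, and let $d=f(d_{\eta_p})$. By $(*)_4$:
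\begin{enumerate}
\item[$(*)_5$] there is $\eps<\theta$ such that $i=i_{p,\eps}$ satisfies
$p(i)=h(i)$ and $U_\zeta(h(i),d)\ne g(\eps)$.
\end{enumerate}
Write $\xi=\xi(i)$, $\delta=\delta_\xi$, $\gamma=\gamma_{\xi,g(\eps)}$,
$\gamma'=\gamma_{\xi,g(\eps)+1}$ and $a=f(a_{i,\delta})$. Then
$\gamma,\gamma'\in E$ and $i<\eta_p(i)=\gamma<\gamma'<\delta$.
\begin{enumerate}
\item[$(*)_6$] $\psi(y,a,d)$ has a solution in $M$ below $\gamma'$.
\end{enumerate}
[Why? $f(b_{i,\gamma})$ is a solution by \ref{a2}(a), and it belongs to
$\gB_{\gamma'}$.]
\begin{enumerate}
\item[$(*)_7$] $\psi(y,a,d)$ has no solution in $M$ below $\gamma$.
\end{enumerate}
[Why? Let $z$ be one. Let $Z$ be the set of $j<\lambda$ for which there are
$\beta\in(j,\lambda)$ and $q\in\cF$ with $\eta_q(i)=j$ and
$M\models\psi(z,f(a_{i,\beta}),f(d_{\eta_q}))$. As $i,z\in\gB_\gamma$ we have
$Z\in\gB_\gamma$. Also $\gamma\in Z$, as witnessed by $\delta$ and $p$. So $Z$ is
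unbounded, and we can successively choose witnesses $\beta_m,q_m$ for $m<k$ with
$\eta_{q_0}(i)<\beta_0<\eta_{q_1}(i)<\beta_1<\cdots$. Since $f$ is elementary,
this contradicts \ref{a2}(b).]

By $(*)_6$ and $(*)_7$ we have $U_\zeta(h(i),d)=g(\eps)$, contradicting $(*)_5$.

\medskip
\noindent 2) For $T_{\ceq}$, Claim \ref{a2} holds with $a_{i,\beta}$ independent of
$\beta$. Take distinct elements $b_{i,j}$, equivalent exactly when they have the
same $i$. Let $a_{i,\beta}=b_{i,0}$, choose $d_\eta$ with
$F(b_{i,0},d_\eta)=b_{i,\eta(i)}$ for all $i$, let $\psi$ be $y=F(u,x)$, and let
$k=2$.

Now let $\chi<\gb_\theta$, keep $(*)_1$ and $(*)_3$, and let $\cF$ witness
$\SG(\lambda,\theta)$. List the domain of $Y\in\cF$ as
$\langle i_{Y,\eps}:\eps<\theta\rangle$. Choose $g$ eventually strictly above all
the functions
\[
\eps\mapsto\sup\{U_\zeta((\xi,a),d):(i_{Y,\eps},a)\in Y\}.
\]
In place of the $\eta_p$ use $\eta_{Y,\xi}$, for $Y\in\cF$ and $\xi<\lambda$, where
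$\eta_{Y,\xi}(i_{Y,\eps})=\gamma_{\xi,g(\eps)}$. Given $f$, first choose $Y$ meeting
the function $i\mapsto f(b_{i,0})$ in $\theta$ points. Then choose $\xi$ such that
$C_\xi\subseteq E$ lies above the domain of $Y$, and let
$d=f(d_{\eta_{Y,\xi}})$. For a large $\eps$ such that $i=i_{Y,\eps}$ satisfies
$(i,f(b_{i,0}))\in Y$, the proofs of $(*)_6$ and $(*)_7$ give
$U_\zeta((\xi,f(b_{i,0})),d)=g(\eps)$. This contradicts the choice of $g$.
\end{proof}

\section{On non-simple theories without $\TP_2$}\label{s2}

Here no part of the embedding has to be guessed. We use as many rows as can be
independent of a tree. A false node at a wrong level would then produce one row
too many.

\begin{theorem}\label{b1}
Let $\theta,\lambda$ be regular, $\theta^+<\lambda<2^\theta$ and $|T|\le\lambda$. If
some formula $\varphi(x,y)$ has $\SOP_2$ but not $\TP_2$, then
$\univ_T(\lambda)\ge2^\theta$.
\end{theorem}

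\begin{proof}
\underline{Stage A}: the tree.

Let $\mu$ be least with $2^\mu\ge\lambda$. Then $\aleph_0\le\mu\le\theta$, and
$|{}^{\mu>}2|<\lambda$ because $\lambda$ is regular. Fix distinct
$\rho_\alpha\in{}^\mu2$ for $\alpha<\lambda$.
\begin{enumerate}
\item[$(*)_1$] If $Z\in[\lambda]^\lambda$ and $L<\omega$, there is a map
$s\mapsto t_s$ from ${}^{L\ge}2$ to ${}^{\mu>}2$, preserving the order and
incomparability, such that each $t_s$ is an initial segment of some
$\rho_\alpha$ with $\alpha\in Z$.
\end{enumerate}
[Why? Call $t\in{}^{\mu>}2$ large if $t\lhd\rho_\alpha$ for $\lambda$ many
$\alpha\in Z$. For all but $<\lambda$ many $\alpha\in Z$, every proper initial
segment of $\rho_\alpha$ is large. So each large $t$ has two incomparable large
extensions. Iterate, starting with the empty sequence.]

For finite $r$ and $L\ge1$, let $Q(r,L)$ say that there are $b_{\ell,j}$
$(\ell<r,j<L)$ and $e_s$ $(s\in{}^{L\ge}2)$ such that:
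\begin{itemize}
\item $b_{\ell,j}\perp b_{\ell,j'}$ for $j\ne j'$, and $e_s\perp e_{s'}$ for
incomparable $s,s'$,
\item for all $\pi\in{}^rL$ and $s^*\in{}^L2$ the set
$\{\varphi(x,b_{\ell,\pi(\ell)}):\ell<r\}\cup\{\varphi(x,e_s):s\unlhd s^*\}$ is
consistent.
\end{itemize}
This property is preserved when $r$ or $L$ decreases. By $\SOP_2$, $Q(0,L)$
always holds. As $\varphi$ does not have $\TP_2$, some $Q(L,L)$ fails. Hence:
\begin{enumerate}
\item[$(*)_2$] there is a largest $r$ such that $Q(r,L)$ holds for all $L$; we fix
it, and fix $L$ for which $Q(r+1,L)$ fails.
\end{enumerate}
Let $\mu\cdot\theta$ be the ordinal product. Every finite subset of
${}^{\mu\cdot\theta>}2$ embeds into a finite binary tree, preserving the order and
incomparability. So by compactness:
\begin{enumerate}
\item[$(*)_3$] there are $b_{\ell,j}$ $(\ell<r,j<L)$ and $e_t$
$(t\in{}^{\mu\cdot\theta>}2)$ satisfying the two displayed requirements, with
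branches of this larger tree in place of $s^*$.
\end{enumerate}
For $\nu\in{}^{\theta\ge}\lambda$, let $\hat\nu$ be the concatenation of the
sequences $\rho_{\nu(\eps)}$. For $\bar x=\langle x_\pi:\pi\in{}^rL\rangle$ let
$\Phi(\bar x,y)=\bigwedge_\pi\varphi(x_\pi,y)$. Let $\tau_0$ be the finite
vocabulary of $\varphi$.

\medskip
\noindent\underline{Stage B}: the invariant and the model.

Take $\langle C_\delta:\delta\in S\rangle$ from \ref{z4}(2), and let
$\langle\gamma_{\delta,j}:j<\theta\rangle$ enumerate $C_\delta$ increasingly. Below,
$3\eps$ is the ordinal product $3\cdot\eps$. For a model $M$ of $T$ with universe
$\lambda$, a tuple $\bar d$ from $M$ and $\delta\in S$, let $\inv(M,\bar d,\delta)$
be the set of $\eps<\theta$ for which some tuple $z$ below
$\gamma_{\delta,3\eps+3}$ satisfies:
\begin{enumerate}
\item[$(\alpha)$] $M\models\Phi(\bar d,z)$,
\item[$(\beta)$] whenever a $\tau_0$-formula $\vartheta(y)$ with parameters below
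$\gamma_{\delta,3\eps+2}$ holds of $z$, it has solutions $z_0,\dots,z_{L-1}$ in $M$
with $z_j\perp z_{j'}$ for $j\ne j'$.
\end{enumerate}
Let $\chi<2^\theta$ and let $M_\zeta$ $(\zeta<\chi)$ be models of $T$ with universe
$\lambda$. Since $\lambda+\chi<2^\theta$, some $X\subseteq\theta$ is not of the form
$\inv(M_\zeta,\bar d,\delta)$. For $\delta\in S$ define
$\nu_\delta\in{}^\theta\lambda$ by
\[
\nu_\delta(\eps)=
\begin{cases}
\gamma_{\delta,3\eps+2}&\text{if }\eps\in X,\\
\gamma_{\delta,3\eps+3}&\text{if }\eps\notin X.
\end{cases}
\]
Choose $\bar d_\delta=\langle d_{\delta,\pi}:\pi\in{}^rL\rangle$, where
$d_{\delta,\pi}$ realizes
\[
\{\varphi(x,b_{\ell,\pi(\ell)}):\ell<r\}\cup\{\varphi(x,e_t):t\lhd\hat\nu_\delta\}.
\]
Let $K=\{\nu_\delta\restriction\eps:\delta\in S,\eps<\theta\}$. Let $N\prec\gC$ have
cardinality $\lambda$ and contain all $b_{\ell,j}$, all $\bar d_\delta$, and all
$e_{\hat\nu\conc t}$ with $\nu\in K$ and
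$t\in{}^{\mu>}2\cup\{\rho_\alpha:\alpha<\lambda\}$.

\medskip
\noindent\underline{Stage C}: $N$ embeds into no $M_\zeta$.

Suppose $f$ embeds $N$ into $M=M_\zeta$. Filter $M,N,f,X,\mu,\tau_0$, the sequences
$\langle\rho_\alpha:\alpha<\lambda\rangle$ and $\langle C_\delta:\delta\in S\rangle$,
and the indexed families just put into $N$. Choose $\delta\in S$ with $C_\delta$
included in the resulting club. We prove that $\inv(M,f(\bar d_\delta),\delta)=X$,
contradicting the choice of $X$.

Fix $\eps<\theta$. Put $\gamma=\gamma_{\delta,3\eps+2}$,
$\gamma'=\gamma_{\delta,3\eps+3}$ and $\nu=\nu_\delta\restriction\eps$.
\begin{enumerate}
\item[$(*)_4$] $\nu\in\gB_\gamma$. The tuples $f(b_{\ell,j})$, and
$f(e_{\hat\nu\conc t})$ for $t\in{}^{\mu>}2$, are below $\gamma$.
\end{enumerate}
[Why? Let $\alpha=\gamma_{\delta,3\eps+1}<\gamma$. By \ref{z4}(2)(c) and
\ref{z5}(a), $C_\delta\cap\alpha\in\cP_\alpha\subseteq\gB_\gamma$, and $\nu$ is
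definable from $C_\delta\cap\alpha$ and $X$. Also ${}^{\mu>}2\subseteq\gB_\gamma$,
by \ref{z5}(a).]
\begin{enumerate}
\item[$(*)_5$] If $\eps\in X$ then $\eps\in\inv(M,f(\bar d_\delta),\delta)$.
\end{enumerate}
[Why? For $\alpha<\lambda$ let $z^\alpha=f(e_{\hat\nu\conc\rho_\alpha})$. These
tuples are pairwise in the relation $\perp$. The tuple $z^\gamma$ is below
$\gamma'$, and satisfies $(\alpha)$ because $\nu_\delta(\eps)=\gamma$. Given
$\vartheta$ as in $(\beta)$, the set $\{\alpha:M\models\vartheta(z^\alpha)\}$ belongs
to $\gB_\gamma$ and contains $\gamma$, so it is infinite. Thus $z^\gamma$
satisfies $(\beta)$.]
\begin{enumerate}
\item[$(*)_6$] If $\eps\notin X$ then $\eps\notin\inv(M,f(\bar d_\delta),\delta)$.
\end{enumerate}
[Why? Suppose $z$ is below $\gamma'$ and satisfies $(\alpha)$ and $(\beta)$. Let
\[
Z=\{\alpha<\lambda:\text{for some }\delta'\in S,\
\nu\conc\langle\alpha\rangle\lhd\nu_{\delta'}\text{ and }
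M\models\Phi(f(\bar d_{\delta'}),z)\}.
\]
Then $Z\in\gB_{\gamma'}$, and $\gamma'=\nu_\delta(\eps)\in Z$, so $|Z|=\lambda$. Take
$\langle t_s:s\in{}^{L\ge}2\rangle$ from $(*)_1$, and put
$e'_s=f(e_{\hat\nu\conc t_s})$. Let $\vartheta(y)$ be the conjunction, over all
$\pi\in{}^rL$ and $s^*\in{}^L2$, of
\[
\exists x\Bigl[\varphi(x,y)\wedge
\bigwedge_{\ell<r}\varphi\bigl(x,f(b_{\ell,\pi(\ell)})\bigr)\wedge
\bigwedge_{s\unlhd s^*}\varphi(x,e'_s)\Bigr].
\]
Its parameters are below $\gamma$, by $(*)_4$. To see that it holds of $z$, fix
$\pi,s^*$, and choose $\alpha\in Z$ with $t_{s^*}\lhd\rho_\alpha$. If $\delta'$
witnesses $\alpha\in Z$, then $f(d_{\delta',\pi})$ serves as $x$. So $(\beta)$
provides $z_0,\dots,z_{L-1}$. Together with the $f(b_{\ell,j})$ and the $e'_s$
they witness $Q(r+1,L)$, contradicting $(*)_2$.]
\end{proof}

\section{On guessing functions and non-reflection}\label{s3}

It remains to find cases of $\EG(\lambda,\theta)$. We first move the problem from
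$\lambda$ down to a cardinal near $\theta$.

\begin{definition}\label{c1}
For regular $\kappa\le\lambda$, $\Cov(\lambda,\kappa)$ says that there is
$\cP\subseteq[\lambda]^\kappa$ of size at most $\lambda$ such that each
$A\in[\lambda]^\lambda$ meets some member of $\cP$ in $\kappa$ points.
\end{definition}

\begin{observation}\label{c2}
Let $\sigma,\kappa,\lambda$ be regular.

\noindent 1) If $\sigma^+<\lambda$ then $\EG(\lambda,\sigma^+)$ implies
$\EG(\lambda,\sigma)$.

\noindent 2) If $\aleph_0<\kappa\le\lambda$, and either $\lambda<\kappa^{+\kappa}$ or
$0^\sharp$ does not exist, then $\Cov(\lambda,\kappa)$ holds.
\end{observation}

\begin{proof}
1) List each guessing function in order type $\sigma^+$, and replace it by its
initial segments of size $\sigma$.

2) The case $\kappa=\lambda$ is trivial. If $\lambda<\kappa^{+\kappa}$, prove by
induction on the cardinals $\nu\in[\kappa,\lambda]$ that some $\nu$ or fewer members
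of $[\nu]^\kappa$ suffice to meet every member of $[\nu]^\kappa$ in $\kappa$ points.
The step uses that $\cf(\nu)\ne\kappa$ for $\nu>\kappa$, so any $\kappa$ points of
$\nu$ include $\kappa$ points below some $\alpha<\nu$.

If $0^\sharp$ does not exist, then by Jensen's covering theorem \cite{DJ75} each
member of $[\lambda]^\kappa$ is included in a bounded constructible subset of
$\lambda$ of size $\kappa$. There are only $\lambda$ such sets.
\end{proof}

\begin{theorem}\label{c3}
Let $\theta<\lambda$ be regular and $\theta\le\sigma<\theta^{+\omega}$. Then
$\EG(\lambda,\theta)$ holds in each of the following cases:
\begin{enumerate}
\item[(A)] $\kappa=\sigma^{++}\le\lambda$, $\Cov(\lambda,\kappa)$ holds, and some
stationary set $S\subseteq\kappa$ of limit ordinals of cofinality $\le\sigma$ does
not reflect,
\item[(B)] $\kappa=\sigma^+$, $\gb_\kappa\le\lambda$ and $\Cov(\lambda,\kappa)$ holds.
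\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to prove:
\begin{enumerate}
\item[$\boxplus$] if $\pi:\kappa\to\kappa$ and $\pi(\alpha)\le\alpha$ for all $\alpha$,
there is a family $\mathscr Z_\pi$ of at most $\lambda$ subsets of $\kappa$ such that:
\begin{enumerate}
\item[(a)] each $Z\in\mathscr Z_\pi$ has size $\le\sigma^+$, and the fibres of
$\pi\restriction Z$ have size $\le\sigma$,
\item[(b)] if $A\in[\kappa]^\kappa$ and $\pi\restriction A$ is one-to-one, then
$|A\cap Z|=\sigma^+$ for some $Z\in\mathscr Z_\pi$.
\end{enumerate}
\end{enumerate}
[Why? Let $\cP$ witness $\Cov(\lambda,\kappa)$ for subsets of
$\lambda\times\lambda$. List each $P\in\cP$ as
$\langle(i_\alpha,a_\alpha):\alpha<\kappa\rangle$ without repetition, and let
$\pi_P(\alpha)=\min\{\alpha':i_{\alpha'}=i_\alpha\}$. For $Z\in\mathscr Z_{\pi_P}$,
clause (a) lets us split $\{(i_\alpha,a_\alpha):\alpha\in Z\}$ into $\sigma$ partial
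functions. Let $\cF$ consist of those pieces which have size $\sigma^+$. Given
$h:\lambda\to\lambda$, choose $P$ with $|h\cap P|=\kappa$, and apply (b) to
$A=\{\alpha:h(i_\alpha)=a_\alpha\}$. One of the resulting pieces meets $h$ in
$\sigma^+$ points. So $\EG(\lambda,\sigma^+)$ holds, and finitely many applications
of \ref{c2}(1) give $\EG(\lambda,\theta)$.]

Note that for $A$ as in (b), the set $\pi[A]$ is unbounded in $\kappa$.

\medskip
\noindent\underline{Case (A)}: We begin with a standard consequence of
non-reflection.
\begin{enumerate}
\item[$(*)_1$] For $\eta\le\beta<\kappa$ there is a function $r$ on
$S\cap(\eta,\beta]$, with $\eta\le r(\delta)<\delta$, such that each ordinal lies in
$[r(\delta),\delta)$ for only finitely many $\delta$.
\end{enumerate}
[Why? Use induction on $\beta$, for all $\eta$. Only a limit $\beta>\eta$ needs an
argument. Choose an increasing continuous
$\langle\beta_\iota:\iota<\cf(\beta)\rangle$ with limit $\beta$, such that
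$\beta_0=\eta$ and $\beta_\iota\notin S$ for limit $\iota$. Take the union of the
functions given for the intervals $(\beta_\iota,\beta_{\iota+1}]$, and put
$r(\beta)=\eta$ if $\beta\in S$.]

Let $r_\beta$ be such a function for $(0,\beta]$. Write each $\delta\in S$ as an
increasing union $\bigcup_{\xi<\sigma^+}v_{\delta,\xi}$ of sets of size $\le\sigma$.
Let $\mathscr Z_\pi$ consist of the sets
\[
Z_{\beta,\xi}=\bigcup_{\delta\in S\cap\beta}
\{\alpha\in v_{\delta,\xi}:r_\beta(\delta)\le\pi(\alpha)\}
\qquad(\beta<\kappa,\ \xi<\sigma^+).
\]
\begin{enumerate}
\item[$(*)_2$] Clause $\boxplus$(a) holds.
\end{enumerate}
[Why? $Z_{\beta,\xi}\subseteq\beta$. If $\delta$ contributes $\alpha$, then
$\pi(\alpha)\in[r_\beta(\delta),\delta)$. So only finitely many $\delta$ contribute
to a given fibre, and each contributes at most $\sigma$ points.]
\begin{enumerate}
\item[$(*)_3$] Clause $\boxplus$(b) holds.
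\end{enumerate}
[Why? For a club of $\delta<\kappa$, the set $\pi[A\cap\delta]$ is cofinal in
$\delta$. If such a $\delta$ is in $S$, then $\cf(\delta)\le\sigma$, so
$\pi[A\cap v_{\delta,\xi}]$ is cofinal in $\delta$ for some $\xi<\sigma^+$. One $\xi$
works for $\kappa$ many $\delta\in S$. Choose $\beta<\kappa$ above $\sigma^+$ of them.
For each of these $\delta$ pick $\alpha_\delta\in A\cap v_{\delta,\xi}$ with
$\pi(\alpha_\delta)\in[r_\beta(\delta),\delta)$. Then
$\alpha_\delta\in A\cap Z_{\beta,\xi}$, and the map $\delta\mapsto\alpha_\delta$ is
finite-to-one by $(*)_1$.]

\medskip
\noindent\underline{Case (B)}: Let $G\subseteq{}^\kappa\kappa$ be an unbounded family
of at most $\lambda$ increasing functions. Let $\mathscr Z_\pi$ consist of the sets
$Z_g=\{\alpha:\alpha<g(\pi(\alpha))\}$ for $g\in G$. Clause (a) is clear. Given $A$,
let $\alpha_\zeta$ be the least $\alpha\in A$ with $\pi(\alpha)\ge\zeta$. Some
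$g\in G$ satisfies $\alpha_\zeta<g(\zeta)$ for unboundedly many $\zeta<\kappa$. For
these $\zeta$ we have $\zeta\le\alpha_\zeta\in A\cap Z_g$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is \ref{a3}(1). Part (2) follows from \ref{z4}(1) and \ref{b1}. Part (3)
follows from these and \ref{z4}(2), since $\bne_\theta\le2^\theta$.

For part (4) we use two results of Jensen \cite{Je72}. First,
$\square_{\theta^+}$ yields a non-reflecting stationary subset of $\theta^{++}$
consisting of ordinals of countable cofinality. Second, $\square_{\theta^+}$ holds
unless $\theta^{++}$ is Mahlo in $L$. If $L$ has no Mahlo cardinal, then also
$0^\sharp$ does not exist. So (a) and (b) follow from \ref{c2}(2) and
\ref{c3}(A) with $\sigma=\theta$. Clause (c) follows from \ref{c2}(2) and
\ref{c3}(B).
\end{proof}

\begin{conclusion}\label{c4}
1) Assume $L$ has no Mahlo cardinal. If $\theta,\lambda$ are regular and
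$\theta^+<\lambda<\gb_\theta$, then no complete non-simple theory of size at most
$\lambda$ has a universal model in $\lambda$.

\noindent 2) Assume $\square_{\aleph_1}$ and $\mathrm{non}(\mathcal M)>\aleph_2$. Then no
complete countable non-simple theory has a universal model in $\aleph_2$. In
particular, no triangle free graph of size $\aleph_2$ contains all such graphs as
induced subgraphs.
\end{conclusion}

For the last assertion, recall that the model completion of the theory of
triangle free graphs eliminates quantifiers and is not simple \cite{Sh500}.

We end by comparing our hypotheses with Shelah's. The following is all that we
need from the definition of $\mathrm{AGC}_D$.

\begin{definition}\label{c5}
$\boxtimes(\lambda,\theta)$ says that there is a family of at most $\lambda$
sequences $\langle(\gamma_\eps,w_\eps):\eps<\theta\rangle$ such that:
\begin{enumerate}
\item[(a)] in each of them the $\gamma_\eps<\lambda$ increase,
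$w_\eps\subseteq[\gamma_\eps,\gamma_{\eps+1})$ and $|w_\eps|<\theta$,
\item[(b)] for every club $E$ of $\lambda$ and $A\in[\lambda]^\lambda$, one of them has
all $\gamma_\eps\in E$, and $A\cap w_\eps\ne\emptyset$ for $\theta$ many $\eps$.
\end{enumerate}
\end{definition}

\begin{claim}\label{c6}
Let $\theta<\lambda$ be regular.

\noindent 1) If $\mathrm{AGC}_D(\lambda,\theta)=\lambda$ for $D=[\theta]^\theta$, then
$\boxtimes(\lambda,\theta)$ holds.

\noindent 2) $\boxtimes(\lambda,\theta)$ implies $\CG(\lambda,\theta)$ and
$\SG(\lambda,\theta)$, and also $\EG(\lambda,\theta)$ if $\theta$ is a successor.
Hence \ref{a3}(2) includes \cite[2.7(1)]{Sh1164}, and for successor $\theta$ the
hypotheses of that theorem suffice for every $T$ with $\TP_2$ and
$|T|\le\lambda$.

\noindent 3) $\mathrm{MA}_\lambda$ implies that $\boxtimes(\lambda,\aleph_0)$ fails.
\end{claim}

\begin{proof}
1) For a guessing sequence $\bar u$ as in \cite[2.1(3)]{Sh1164}, put
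$\gamma_\eps=\sup u_{1+\eps}$ and
$w_\eps=u_{1+\eps+1}\cap[\gamma_\eps,\gamma_{\eps+1})$. Apply that definition to $A$
and the model on $\lambda$ with the function
$\alpha\mapsto\min(E\setminus(\alpha+1))$.

2) Clearly $\CG(\lambda,\theta)$ holds. Fix a bijection
$\pr:\lambda\times\lambda\to\lambda$. To a sequence in the family attach
\[
Y=\{(i,a):\gamma_\eps\le i<\gamma_{\eps+1}\text{ and }\pr(i,a)\in w_\eps
\text{ for some }\eps\}.
\]
It has size $\le\theta$, and its sections have size $<\theta$. Given $h$, let
$A=\{\pr(i,h(i)):i<\lambda\}$, and let $E$ be a club of $\gamma$ such that
$i<\gamma\Leftrightarrow\pr(i,h(i))<\gamma$ for all $i$. Then \ref{c5}(b) gives $Y$
with $|h\cap Y|=\theta$. If $\theta=\sigma^+$, split each $Y$ into $\sigma$ functions.

3) Let $\mathscr W$ be the family of the sets $\bigcup_\eps w_\eps$; each has order
type $\le\omega$. Force with pairs $(a,H)$ of finite sets $a\subseteq\lambda$ and
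$H\subseteq\mathscr W$, where an extension adds to $a$ no point of $\bigcup H$.
Meeting $\lambda$ dense sets gives $A\in[\lambda]^\lambda$ which has finite
intersection with each member of $\mathscr W$, contradicting \ref{c5}(b).

To check the ccc, take conditions $(a_i,H_i)$ for $i<\omega_1$. We may assume that
the $a_i$ form a $\Delta$-system with root $a$, that $|a_i\setminus a|$ is constant,
and that for each $m$ the $m$-th element of $a_i\setminus a$ increases with $i$.
Choose $j\ge\omega^2$ such that $a_j\setminus a$ avoids the countable set
$\bigcup_{i<\omega^2}\bigcup H_i$. The set of $i<\omega^2$ for which $a_i\setminus a$
meets $\bigcup H_j$ is a finite union of sets of order type $\le\omega$. So some
$i<\omega^2$ lies outside it, and the conditions $i$ and $j$ are compatible.
\end{proof}

\begin{discussion}\label{c7}
1) In any model of $\mathrm{MA}+2^{\aleph_0}>\aleph_2+\square_{\aleph_1}$, Conclusion
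\ref{c4}(2) applies although $\boxtimes(\aleph_2,\aleph_0)$ fails.

\noindent 2) The conjecture \cite[2.9]{Sh1164} is phrased with full guessing, as is
\cite[2.7(2)]{Sh1164}. With the printed definitions,
$\mathrm{FGC}(\lambda,\theta)\ge\mathfrak d_\theta$. Indeed, a fully guessing
sequence has $\eps\in u_{\eps+1}\cap\theta\in\theta$, and its members can be required
to be closed under any given $g:\theta\to\theta$; so the functions
$\eps\mapsto u_{\eps+1}\cap\theta$ form a dominating family. Thus the hypothesis
$\mathfrak d_\theta>\mathrm{FGC}(\lambda,\theta)$ is never satisfied. Theorem
\ref{main} gives the extension to the two conjectured classes of theories under
satisfiable hypotheses, with $\bne_\theta$ in the role of $\mathfrak d_\theta$. The
statement \cite[2.7(3)]{Sh1164}, whose proof is deferred there, is neither used
nor recovered here.
\end{discussion}

\begin{question}\label{c8}
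1) Is $\EG(\theta^{++},\theta)$ a theorem of ZFC? Its failure implies that
$\theta^{++}$ is Mahlo in $L$.

\noindent 2) Is it consistent that $T_{\ceq}$ has a universal model in a regular
$\lambda$ with $\theta^+<\lambda<\gb_\theta$?
\end{question}

\end{document}
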